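\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\qfor}{\quad\text{for }}

\begin{document}

\title[Non-maximally fast escaping points]{A short proof that the Julia set contains non-maximally fast escaping points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 37F10; Secondary 30D05}

\begin{abstract}
Sixsmith proved that the Julia set of every transcendental entire function contains a point which is fast escaping but not maximally fast escaping. We give a short, self-contained proof, which shows that there are uncountably many such points. It rests on the theorems of Montel and Baire, and needs neither hyperbolic estimates on annuli nor the theory of multiply connected Fatou components.
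\end{abstract}

\maketitle

\section{Introduction}

Throughout, $f$ denotes a transcendental entire function and $f^n$ its $n$th iterate. The \emph{Fatou set} $F(f)$ is the largest open set on which the iterates form a normal family, and the \emph{Julia set} is $J(f)=\C\setminus F(f)$. We have $z\in J(f)$ if and only if $f(z)\in J(f)$; see \cite{Berg} for this and other background.

Let $M(r)=M(r,f)=\max_{|z|=r}|f(z)|$, and let $M^n$ be the $n$th iterate of the function $M$. The \emph{fast escaping set}, which is due to Bergweiler and Hinkkanen \cite{BH} and has its origin in work of Eremenko \cite{Er}, can be written \cite{RSfast} as
\[
A(f)=\{z: \text{for some } \ell\in\N,\ |f^{n+\ell}(z)|\geq M^n(R) \text{ for all } n\in\N\}.
\]
Here $R>0$ is any number with $M^n(R)\to\infty$; since $M$ is increasing, the choice does not matter. Sixsmith \cite{Six} divided $A(f)$ into the \emph{maximally fast escaping set}
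\[
A'(f)=\{z\in A(f): |f^{n}(z)|=M(|f^{n-1}(z)|) \text{ for all large } n\}
\]
and the \emph{non-maximally fast escaping set} $A''(f)=A(f)\setminus A'(f)$. His main result \cite[Theorem~2]{Six} is that $A''(f)$ always meets $J(f)$. We prove this in a slightly stronger form.

\begin{theo}
\label{Tmain}
For every transcendental entire function $f$, the set $A''(f)\cap J(f)$ is uncountable. In particular, it is not empty.
\end{theo}

The proof in \cite{Six} consists of two separate arguments. When $f$ has a multiply connected Fatou component, results of Baker, of Rippon and Stallard, and from \cite{Sixloops} supply a continuum in $A(f)\cap J(f)$ whose points all escape at the same rate, and only countably many of these can lie in $A'(f)$. When there is no such component, an orbit is steered through a sequence of annuli. This requires a covering theorem that is uniform over all the iterates, which extends one in \cite{RSann} and is proved by estimating the hyperbolic metric. In the second case one could instead start from the uncountable family of points constructed in \cite[Section~2]{RSEr}, but that construction depends on Wiman--Valiron theory.

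We use one argument for all $f$. If Theorem~\ref{Tmain} failed, then $J(f)$ would contain uncountably many maximally fast orbits, and hence a sequence of them with strictly decreasing rates. By Montel's theorem, an arbitrarily small perturbation of any one of these orbits can be made to land on one of the next two. The perturbed orbit loses speed, but it stays in $J(f)$ and above a fixed fast rate. Baire's theorem then gives points of $A(f)\cap J(f)$ that lose speed infinitely often. Since the targets are orbits already known to lie in $A(f)\cap J(f)$, we only need to cover single points, and it does not matter whether $F(f)$ contains large annuli.

Two ideas are taken from \cite{Six}. One is to count points of $A'(f)$ using the fact that $|f|$ has only finitely many maxima on a circle. The other, which appears earlier in \cite{RSslow,RSann}, is to offer two targets of which one must be covered. A related category argument, for completely invariant sets of escaping points, was given by Lipham \cite[Theorem~3.1]{Lip}. Our proof does not yield the annulus covering theorem of \cite{Six}, or the quantitative loss of speed which is used there to study a function of Hardy.

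Section~\ref{Scov} derives two covering results from Montel's theorem. Section~\ref{Sprop} proves two known facts about $A(f)$ and the maximum modulus, so that nothing about $A(f)$ is assumed, not even that it is non-empty. The new argument is in Section~\ref{Sproof}.

\section{Two covering results}
\label{Scov}

The function $M$ is strictly increasing, and $\log M(e^t)$ is convex in $t$ by Hadamard's three circles theorem. Since $f$ is transcendental, the convex function $\log M(e^t)-pt$ tends to infinity with $t$, for each $p>0$. Hence
\begin{equation}
\label{growth}
M(r)/r^p \text{ is eventually increasing and tends to } \infty, \qfor p>0.
\end{equation}
In particular, $M(2r)/M(r)\to\infty$ as $r\to\infty$.

As usual, a normal family may have the constant $\infty$ as a limit function. Thus a normal sequence of analytic functions in a domain is locally bounded if it is bounded at one point, and tends to $\infty$ locally uniformly if it tends to $\infty$ at one point. We use Montel's theorem in the following form.

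\begin{lemma}
\label{Lmontel}
For each $n$, let $h_n$ be analytic in an open disc $D$, and omit there two values $a_n$ and $b_n$ with $0<2|a_n|\leq |b_n|$. Then the functions $h_n/b_n$ form a normal family in $D$.
\end{lemma}

\begin{proof}
The functions $g_n=(h_n-a_n)/(b_n-a_n)$ omit $0$ and $1$, and so form a normal family. Now $h_n/b_n=c_n+(1-c_n)g_n$, where $c_n=a_n/b_n$ satisfies $|c_n|\leq 1/2$.
\end{proof}

The first consequence will allow us to pass from one orbit to a slower one.

\begin{corollary}
\label{Cjulia}
Let $D$ be an open disc containing a point $w\in J(f)$. Suppose that $1\leq 2|a_n|\leq |b_n|$ for large $n$, and that $f^n(w)/b_n\to\infty$. Then $f^n(D)$ contains $a_n$ or $b_n$ for infinitely many $n$.
\end{corollary}

\begin{proof}
Otherwise the functions $f^n/b_n$, for large $n$, form a normal family in $D$ by Lemma~\ref{Lmontel}. They tend to $\infty$ at $w$, and hence locally uniformly in $D$. Since $|b_n|\geq 1$, so do the iterates $f^n$. This is impossible because $w\in J(f)$.
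\end{proof}

The second is a version of a classical theorem of Bohr. We write $B(0,r)$ for the disc $\{z:|z|<r\}$.

\begin{corollary}
\label{Cbohr}
For all large $r$, the set $f(B(0,3r))$ contains one of the circles $\{w:|w|=3M(r)\}$ and $\{w:|w|=6M(r)\}$.
\end{corollary}

\begin{proof}
Otherwise there are $r_n\to\infty$ such that $h_n(z)=f(r_nz)$ omits, in $B(0,3)$, values $a_n$ and $b_n$ with $|a_n|=3M(r_n)$ and $|b_n|=6M(r_n)$. The sequence $h_n/b_n$ is bounded at $0$, and so is bounded on $\{z:|z|=2\}$ by Lemma~\ref{Lmontel}. Thus $M(2r_n)/M(r_n)$ is bounded, contrary to (\ref{growth}).
\end{proof}

\section{Properties of $A(f)$ and $A'(f)$}
\label{Sprop}

Fix $R>\max\{1,|f(0)|\}$ so large that, for $r\geq R$, Corollary~\ref{Cbohr} applies and $M(r)/r^2$ is increasing and at least $1$. Then $M^n(R)\to\infty$ and, by induction,
\begin{equation}
\label{ratio}
\frac{M^n(s)}{M^n(r)}\geq\Big(\frac{s}{r}\Big)^{2^n}\to\infty \text{ as } n\to\infty, \qfor s>r\geq R.
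\end{equation}
Since $|f(z)|\leq M(|z|)$, the closed sets $C_n=\{z:|f^n(z)|\geq M^n(R)\}$ satisfy
\begin{equation}
\label{nested}
C_0\supset C_1\supset C_2\supset\cdots.
\end{equation}
We put
\[
A_R=\bigcap_{n\geq 0}C_n \quad\text{and}\quad E=\{z:|z|\geq R \text{ and } |f^n(z)|=M^n(|z|) \text{ for all } n\in\N\}.
\]
Each of these sets is closed and is mapped into itself by $f$. From the definitions,
\begin{equation}
\label{unions}
A(f)=\bigcup_{N\geq 0}f^{-N}(A_R) \quad\text{and}\quad A'(f)=\bigcup_{N\geq 0}f^{-N}(E).
\end{equation}

Our first lemma is known; it follows readily from the fact that $A(f)\neq\emptyset$ together with \cite[Theorems~1.1 and~1.2]{RSfast}. The first half of the proof applies Bohr's theorem in the manner of P\'olya \cite{Pol} and Dom\'inguez \cite{Dom}; see also \cite[Section~5.1]{BR}. The second half is essentially Rippon and Stallard's proof of \cite[Theorem~1.2(a)]{RSfast}.

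\begin{lemma}
\label{Lunc}
The set $A(f)\cap J(f)$ is uncountable.
\end{lemma}

\begin{proof}
Let $r\geq R$. By Corollary~\ref{Cbohr} and the maximum principle,
\[
M(3r,f^{n})\geq M(3M(r),f^{n-1})\geq\cdots\geq M(3M^n(r),f^0)=3M^n(r), \qfor n\in\N.
\]
So the circle $\{z:|z|=3r\}$ meets every $C_n$, and therefore meets $A_R$, by (\ref{nested}) and compactness. Thus $A_R$ is uncountable, and we are done if $A_R\subset J(f)$.

Otherwise some component $U$ of $F(f)$ contains a point $z_0\in A_R$, and $f^n\to\infty$ locally uniformly in $U$. Let $z\in U$. For large $n$, the function $\log|f^n|$ is positive and harmonic in a fixed subdomain of $U$ containing $z_0$ and $z$. By Harnack's inequality and (\ref{growth}), there is $c>0$ such that, for large $n$,
\[
|f^{n+1}(z)|\geq|f^{n+1}(z_0)|^c\geq M(M^{n}(R))^c\geq M^n(R).
\]
Hence $f(z)\in A_R$, by (\ref{nested}). As $A_R$ is closed, $f(\overline U)\subset A_R$, and so $\partial U\subset A(f)\cap J(f)$. Also $0\notin\overline U$, because $|f(0)|<R$. Uncountably many rays from $0$ meet $U$, and these meet $\partial U$ in distinct points.
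\end{proof}

The second lemma is classical; see \cite{Val}.

\begin{lemma}
\label{Lfinite}
For each $r>0$, only finitely many points $z$ satisfy $|z|=r$ and $|f(z)|=M(r)$. In particular, $E$ meets each circle centred at $0$ in a finite set.
\end{lemma}

\begin{proof}
The function $\phi(z)=\overline{f(r^2/\overline z)}$ is analytic in $\C\setminus\{0\}$, and $f(z)\phi(z)=|f(z)|^2$ for $|z|=r$. If there were infinitely many such points, then $f\phi\equiv M(r)^2$ by the identity theorem. But $|\phi(z)|\sim c|z|^{-m}$ as $z\to\infty$, where $c>0$ and $m\geq0$ is the order of vanishing of $f$ at $0$. So $|f(z)|=O(|z|^m)$, contrary to (\ref{growth}).
\end{proof}

\section{Proof of Theorem~\ref{Tmain}}
\label{Sproof}

Assume that $A''(f)\cap J(f)$ is countable, possibly empty. Then $A'(f)\cap J(f)$ is uncountable, by Lemma~\ref{Lunc}. Each point has only countably many preimages, so $E\cap J(f)$ is uncountable, by (\ref{unions}). By Lemma~\ref{Lfinite}, the set $\{|z|:z\in E\cap J(f)\}$ is uncountable too. It therefore contains a strictly decreasing sequence, since only countably many points of a subset of $\mathbb{R}$ can be isolated from the right. So there are points $z_k\in J(f)$ and numbers $r_1>r_2>\cdots>R$ such that
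\[
|f^n(z_k)|=M^n(r_k), \qfor n\geq 0,\ k\in\N.
\]

Consider the set of points whose orbits merge with one of these orbits,
\[
Y=\{z: f^n(z)=f^n(z_k) \text{ for some } n,k\in\N\}.
\]
We have $Y\subset A'(f)\cap J(f)$, and also $Y\subset A_R$ by (\ref{nested}). Hence
\[
\overline Y\subset A_R\cap J(f)\subset A(f)\cap J(f).
\]
The non-empty closed set $\overline Y$ is thus covered by countably many closed sets, namely the sets $f^{-N}(E)$ and the single points of $A''(f)\cap J(f)$. By Baire's theorem, there is an open disc $D$ meeting $\overline Y$ such that one of these closed sets contains $D\cap\overline Y$. Choose $w\in D\cap Y$. Since $w\in A'(f)$, the closed set in question is not a point of $A''(f)$. So, for some $N$,
\begin{equation}
\label{baire}
f^N(D\cap Y)\subset E.
\end{equation}

As $f(E)\subset E$, we may increase $N$ so that $f^N(w)=f^N(z_k)$ for some $k$. Then $|f^N(w)|=M^N(r_k)>M^N(r_{k+1})$. After replacing $D$ by a smaller disc about $w$, we have $|f^N|>M^N(r_{k+1})$ throughout $D$. By (\ref{baire}),
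\begin{equation}
\label{toofast}
|f^n(z)|=M^{n-N}(|f^N(z)|)>M^n(r_{k+1}), \qfor z\in D\cap Y,\ n\geq N.
\end{equation}

Now let $a_n=f^n(z_{k+2})$ and $b_n=f^n(z_{k+1})$. Then $|a_n|\geq 1$, and (\ref{ratio}) shows that $b_n/a_n\to\infty$ and $f^n(w)/b_n\to\infty$. By Corollary~\ref{Cjulia}, there are $z\in D$ and $n>N$ with $f^n(z)\in\{a_n,b_n\}$. This point $z$ lies in $Y$ and satisfies $|f^n(z)|\leq M^n(r_{k+1})$, which contradicts (\ref{toofast}). \qed

\end{document}
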